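\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\hw}{\widehat w}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\argmin}{argmin}

\title{When does optimal regularization make more data harmless?\\ A characterization of convex losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

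\begin{abstract}
For least squares, Patil and Du showed that subsampling is equivalent to ridge regularization, and deduced that optimally tuned ridge regression is never harmed by more data under proportional asymptotics. We determine which losses have this monotonicity. Among convex regression losses, with Gaussian features, optimal tuning is asymptotically monotone in the sample size if and only if the loss is a multiple of the squared distance to an interval. For these losses, and for the squared hinge loss, monotonicity holds for general convex penalties and arbitrary covariances. For every other regression loss, it fails for the ridge penalty under a spiked covariance. It also fails for correctly specified logistic regression, whose optimally tuned excess log loss can grow like $n^{1/3}$ over an arbitrarily long range of sample sizes. Consequently, subsampling can improve on the best ridge penalty by an arbitrarily large factor.
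\end{abstract}

\section{Introduction}

The risk of a weakly regularized estimator can increase with the sample size. The standard remedy is to tune the regularization. Nakkiran, Venkat, Kakade and Ma \cite{NVKM} asked when this remedy works. They proved that it does for ridge regression with isotropic Gaussian features, and conjectured the same for all Gaussian features.

Patil and Du \cite{PD} proved the conjecture under proportional asymptotics, allowing arbitrary responses. They used an equivalence between subsampling and ridge regularization: an ensemble fitted on subsamples behaves like a single fit with a larger penalty. Whatever could be gained by discarding data can therefore be gained by changing the penalty.

These results concern the squared loss, and \cite{PD} closes by asking how widely the connection holds. We study two forms of that question.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
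\item \textbf{The role of the loss.} Which convex losses have a monotone risk under optimal tuning? Does logistic regression, when the model is correct and the features are Gaussian?
\item \textbf{The role of subsampling.} Beyond least squares, can a ridge penalty reproduce the effect of subsampling, at least up to a constant factor in excess risk?
\end{enumerate}
We answer (a) for regression losses and for the logistic and squared hinge losses, and we answer (b) in the negative. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[t]
\centering
\caption{Monotonicity of the optimally tuned risk. The first row is a finite-sample result. The others are asymptotic.}
\label{tab}
\small
\begin{tabular}{lllll}
\toprule
 & Loss & Penalty & Features & Monotone?\\
\midrule
\cite{NVKM} & squared & ridge & isotropic Gaussian & yes\\
\cite{PD,PDT} & squared & ridge & anisotropic, bounded moments & yes\\
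Theorem~\ref{thm:pos} & squared distance to an interval & convex & anisotropic Gaussian & yes\\
Theorem~\ref{thm:char} & every other regression loss & ridge & spiked Gaussian & no\\
Theorem~\ref{thm:logit} & logistic, correct model & ridge & spiked Gaussian & no\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Summary of contributions}

\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item \textbf{Monotone losses.} If the loss is the squared distance from the prediction to an interval determined by the response, optimal tuning is monotone for general convex penalties (Theorem~\ref{thm:pos}). This covers the lasso, squared-hinge support vector machines, and squared $\varepsilon$-insensitive regression.
\item \textbf{A converse.} No other convex regression loss is monotone (Theorem~\ref{thm:char}). For the Huber, absolute and quantile losses, among others, multiplying the sample size by a fixed constant can raise the tuned excess risk from an arbitrarily small value to a fixed positive one.
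\item \textbf{Logistic regression.} In a correctly specified model with one strong feature, we compute the tuned excess risk to leading order. It grows like the cube root of the sample size (Theorem~\ref{thm:logit}).
\item \textbf{Subsampling versus ridge.} For logistic regression, and for all regression losses outside one explicit family, subsampling can beat every ridge penalty by any prescribed factor (Corollary~\ref{cor}).
\end{enumerate}

\subsection{Related work}

\paragraph{Risk monotonicity.}
The result of \cite{PD} was extended to distribution shift in \cite{PDT}, which also observes monotonicity of the tuned lasso numerically. Untuned empirical risk minimizers can be non-monotone \cite{LVM}. Tuned ridge regression can be too: \cite{NVKM} gives an example with discrete features and $n=1,2$. Our counterexamples have Gaussian features and persist as $n\to\infty$.

For the logistic loss, tuning has been observed to remove the interpolation peak in random feature models \cite{GLKMZ}. In such models, \cite{CLKZ} finds non-monotone calibration curves for optimally regularized classifiers. In our results the non-monotone quantity is the very risk being optimized.

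\paragraph{Ensembles and regularization.}
The equivalence for least squares was developed in \cite{LJB,PD,DP}. Subsampling is used to enforce monotonicity of general procedures in \cite{PKWR}. Bagged M-estimators are analyzed in \cite{KPDTB}, which finds that tuning the ensemble and the penalty together can outperform tuning the penalty alone. We prove an unbounded separation, which needs only one subsample.

\paragraph{Weak features and Moreau envelopes.}
Many weak features act as a ridge penalty under the squared loss \cite{KLS}, and in general they change the loss being minimized \cite{Sha}. The description of this change by a Moreau envelope is developed in \cite{ZKSSS}. The special role of the squared and squared hinge losses appears there and in \cite{ZDKS}. Proposition~\ref{prop:eff} is an elementary instance of that description. Inflation of logistic coefficients in high dimensions is known from \cite{SC}. Our positive result uses Gordon's inequality \cite{Gor,TOH} and localized Gaussian widths, as in \cite{Cha,ZKSS}. To our knowledge, the characterization and the failure for logistic regression are new.

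\section{Notation and preliminaries}

\paragraph{Estimators.}
Let $(x_i,y_i)$, $i\le n$, be i.i.d.\ copies of $(x,y)$, and let the loss $\ell(y,t)\ge0$ be convex in $t$. A \emph{penalty} is a finite convex function $h$ whose unique minimizer is $0$. The ridge penalty is $h(\beta)=\|\beta\|^2/2$. For $\lambda>0$, let
\[
\hbeta_n^\lambda\in\argmin_\beta\ \frac1n\sum_{i=1}^n\ell(y_i,x_i^\top\beta)+\lambda h(\beta).
\]
The ensemble $\hbeta^\lambda_{k,M}$ is the average of $M$ such estimators, each fitted on a random subset of size $k$.

A \emph{regression loss} is $\ell(y,t)=\varphi(y-t)$, where $\varphi:\RR\to\RR$ is convex, has minimum $0$, tends to $\infty$ at $\pm\infty$, and grows at most polynomially. The \emph{logistic loss} is $\ell(y,t)=\Lambda(t)-yt$, where $y\in\{0,1\}$ and $\Lambda(t)=\log(1+e^t)$.

\paragraph{Data model.}
The response may depend arbitrarily on a fixed number of linear projections of the features.

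\begin{assumption}[Feature and response distribution]\label{asm}
The pair $(u,y)\in\RR^q\times\RR$ has a fixed law with finite moments and $\EE[uu^\top]\succ0$. The features are $x=A(u,z)\in\RR^{q+p}$, where $z\sim\cN(0,I_p)$ is independent of $(u,y)$ and $A$ is an invertible matrix. Both $p$ and $A$ may vary along the sequence of problems.
\end{assumption}

Taking $u\sim\cN(0,I_q)$ gives Gaussian features with any nonsingular covariance. A \emph{spiked model} is the special case $u\sim\cN(0,I_q)$ and $x=(\sqrt s\,u,z)$, where $s>0$ is a constant.

We write $(\theta,w)=A^\top\beta$, so that $x^\top\beta=u^\top\theta+z^\top w$. The risk of $\beta$ is $L(\theta,\|w\|)$, where
\[
L(\theta,\sigma)=\EE\,\ell(y,u^\top\theta+\sigma\xi)
\]
and $\xi\sim\cN(0,1)$ is independent of $(u,y)$. The function $L$ is convex, and $L(\theta,\sigma)\ge L(\theta,0)$ by Jensen's inequality.

\paragraph{Optimally tuned risk.}
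Define
\[
\cE(\beta)=L(\theta,\|w\|)-\inf L,\qquad \cE_n^\star=\inf_{\lambda>0}\cE(\hbeta_n^\lambda).
\]
The infimum also runs over all minimizers when there are several. Thus $\lambda$ may depend on the data and on the true distribution. We call a loss and penalty \emph{monotone} on a sequence of problems if
\[
\cE^\star_{n'}\le\cE^\star_n+o_{\PP}(1)\qquad\text{whenever } n\to\infty\text{ and } n'/n\text{ has a limit in }(1,\infty).
\]
Here both samples come from the same distribution. ``With high probability'' means with probability tending to one as $n\to\infty$.

\section{Risk monotonicity under optimal regularization}\label{sec:mono}

We start with the losses for which tuning works.

\begin{theorem}[Squared distances are monotone]\label{thm:pos}
Suppose Assumption~\ref{asm} holds. Let $\ell(y,t)=c\,\dist(t,I_y)^2$, where $c>0$ and each $I_y$ is a nonempty closed interval, possibly unbounded. Suppose $L$ is finite and $L(\theta,\sigma)\to\infty$ as $\|\theta\|+|\sigma|\to\infty$. Then $\ell$ is monotone with every sequence of penalties.
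\end{theorem}

There is no condition on the spectrum of the covariance or on $p/n$. The condition on $L$ is automatic when $I_y$ is a translate by $y$ of a fixed bounded interval. For the squared hinge loss $(1-yt)_+^2$ with $y=\pm1$, it holds when no $\theta\ne0$ has $yu^\top\theta\ge0$ almost surely.

Our main result is that no other regression loss has this property. One family needs a separate argument:
\begin{equation}\label{eq:pq}
\varphi(r)=\frac{\alpha_+}{2}(r-b)_+^2+\frac{\alpha_-}{2}(a-r)_+^2,\qquad a\le b,\quad\alpha_\pm>0.
\end{equation}

\begin{theorem}[Characterization of monotone losses]\label{thm:char}
For a regression loss $\varphi$, the following are equivalent.
\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item $\varphi=c\,\dist(\cdot,[a,b])^2$ for some $c>0$ and $a\le b$.
\item The loss is monotone with every penalty on every sequence of problems satisfying Assumption~\ref{asm}.
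\item The loss is monotone with the ridge penalty on every spiked model in which $p/n$ has a limit in $(0,\infty)$.
\end{enumerate}
Moreover, if $\varphi$ is not of the form \eqref{eq:pq}, there are a law of $(u,y)$ and constants $c_0>0$ and $t\in(0,1)$ with the following property. For every $\varepsilon>0$ and all sufficiently large $s$, there is a deterministic ridge level $\lambda$ such that, in the spiked model with $p/n\to s$ and $p/n'\to ts$,
\begin{equation}\label{eq:jump}
\cE(\hbeta_n^\lambda)\le\varepsilon\qquad\text{and}\qquad\cE^\star_{n'}\ge c_0\qquad\text{with high probability.}
\end{equation}
\end{theorem}

In particular, the squared loss is the only strictly convex regression loss, up to scale and translation, that is monotone.

The counterexamples in Theorem~\ref{thm:char} have noise that depends on the features, which the framework of \cite{PD} allows. The next result shows that failure does not require misspecification.

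\begin{theorem}[Cube-root growth for logistic regression]\label{thm:logit}
Fix $\nu>0$. Consider ridge-penalized logistic regression in the spiked model with $q=1$ and $\PP(y=1\mid x)=\Lambda'(\nu u)$. There are $\tau_0$ and a strictly increasing function $\mathcal R$ on $(\tau_0,\infty)$ with the following property. For every $\tau>\tau_0$, every $\varepsilon>0$ and all sufficiently large $s$, if $ns/p\to\tau$, then
\[
|s\,\cE_n^\star-\mathcal R(\tau)|\le\varepsilon\qquad\text{with high probability.}
\]
As $\tau\to\infty$,
\[
\mathcal R(\tau)\sim\frac{\kappa^2}{2}\Big(\frac{\nu}{c_1}\Big)^{2/3}\tau^{1/3},
\quad\text{where}\quad
\kappa=\EE\Lambda''(\nu u),\quad c_1=\tfrac12\EE\big[u\tanh(\nu u/2)\Lambda''(\nu u)^2\big]>0.
\]
\end{theorem}

For a fixed distribution, $\tau$ is proportional to the sample size. Given any finite list $\tau_0<\tau_1<\dots<\tau_J$, one sufficiently large $s$ therefore makes the tuned risk strictly increase along the corresponding sample sizes. The ratio of the last excess risk to the first can be made as large as desired.

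\section{Structure of ridge estimators in spiked models}\label{sec:struct}

Both negative results come from one description of the ridge estimator. Define the proximal displacement
\[
\Psi_\gamma(y,t)=\argmin_{v\in\RR}\{\gamma\ell(y,t+v)+v^2/2\},\qquad\Psi_0=0 .
\]
It is nonincreasing and $1$-Lipschitz in $t$. For the logistic loss, $|\Psi_\gamma|\le\gamma$.

For a regression loss it depends only on $r=y-t$, and we write $\Psi_\gamma(r)=r-\mathrm{prox}_{\gamma\varphi}(r)$. In that case it extends continuously to $\gamma=\infty$, where $\Psi_\infty(r)$ is $r$ minus its projection onto the interval $\argmin\varphi$. Also $|\Psi_\gamma|\le|\Psi_\infty|$.

\begin{proposition}[Effective estimating equation]\label{prop:eff}
Consider a spiked model with the ridge penalty. Let $\ell$ be logistic with $\bar\gamma<\infty$, or a regression loss with $\bar\gamma\le\infty$. Fix $\tau>0$. For $\gamma\in[0,\bar\gamma]$, the equation
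\begin{equation}\label{eq:eff}
\theta=\tau\,\EE[\Psi_\gamma(y,u^\top\theta)\,u]
\end{equation}
has a unique solution $\theta_\gamma$. Both $\theta_\gamma$ and $V_\gamma=\EE\Psi_\gamma(y,u^\top\theta_\gamma)^2$ are continuous in $\gamma$.

There is a constant $C$, independent of $s$, such that the following holds for all sufficiently large $s$. If $ns/p\to\tau$, then with high probability, simultaneously for all $\lambda$ with $\gamma:=p/(n\lambda)\le\bar\gamma$, the coordinates $(\htheta,\hw)$ of $\hbeta_n^\lambda$ satisfy
\[
\|\htheta-\theta_\gamma\|+\big|\,s\|\hw\|^2-\tau V_\gamma\big|\le C/\sqrt s .
\]
\end{proposition}

Equation \eqref{eq:eff} is the first-order condition for a population ridge problem in which the loss is replaced by its Moreau envelope with parameter $\gamma$. So $\lambda$ has two effects: it shrinks the coefficients, and it changes the loss. The envelope of a squared distance is a multiple of the original loss. For other losses the envelope can move the minimizer, and this movement can cancel the shrinkage.

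Let $\theta^\star$ minimize $L(\cdot,0)$, and put
\[
\Gamma(\gamma)=\EE[\Psi_\gamma(y,u^\top\theta^\star)\,u].
\]
By \eqref{eq:eff}, the cancellation is exact, meaning $\theta_\gamma=\theta^\star$, if and only if
\begin{equation}\label{eq:cancel}
\Gamma(\gamma)=\theta^\star/\tau .
\end{equation}
With several spikes, \eqref{eq:cancel} can be solvable at one sample size and unsolvable at a larger one. This gives \eqref{eq:jump}. With one spike it remains solvable, but the variance at the solution can increase.

\begin{proposition}[Tuned risk with one spike]\label{prop:one}
In the setting of Proposition~\ref{prop:eff}, let $q=1$. Suppose that:
\begin{enumerate}[label=(\roman*),leftmargin=7mm]
\item $\theta^\star>0$ is the unique minimizer of $L(\cdot,0)$;
\item $L(\theta,\sigma)-L(\theta,0)=(\kappa/2+o(1))\sigma^2$ as $(\theta,\sigma)\to(\theta^\star,0)$, for some $\kappa>0$;
\item $\Gamma$ is strictly increasing on $[0,\gamma_0]$.
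\end{enumerate}
Fix $\gamma\in(0,\gamma_0)$ and $\varepsilon>0$, and let $\tau=\theta^\star/\Gamma(\gamma)$. For all sufficiently large $s$, if $ns/p\to\tau$, then with high probability
\begin{equation}\label{eq:one}
\Big|\,s\,\cE_n^\star-\frac{\kappa\theta^\star}{2}\cdot\frac{\EE\Psi_\gamma(y,u\theta^\star)^2}{\Gamma(\gamma)}\Big|\le\varepsilon .
\end{equation}
\end{proposition}

In logistic regression, $\Gamma(\gamma)$ is of order $\gamma^3$ and $\EE\Psi_\gamma^2$ is of order $\gamma^2$. Cancellation forces $\gamma\asymp\tau^{-1/3}$, and \eqref{eq:one} then gives a risk of order $\tau^{1/3}/s$.

\section{Implications for subsampling}\label{sec:impl}

Apply Proposition~\ref{prop:eff} to a subsample of size $k$ with $p/k\to\psi$. For the squared loss $\varphi(r)=r^2/2$, equation \eqref{eq:eff} becomes
\[
\EE[(y-u^\top\theta)u]=(\lambda+\psi)\theta/s .
\]
It depends on $(\lambda,\psi)$ only through $\lambda+\psi$, in agreement with the straight equivalence paths of \cite{PD}. For other losses, the subsample size can be a separate tuning parameter with its own effect.

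\begin{corollary}[Subsampling can outperform every ridge penalty]\label{cor}
Let $\ell$ be logistic, or a regression loss not of the form \eqref{eq:pq}. For every $K>1$, there are a spiked model, aspect ratios $\psi>\phi$, a deterministic ridge level $\lambda$ and a constant $e>0$ with the following property. If $p/n\to\phi$ and $p/k\to\psi$, then for every fixed $M\ge1$,
\[
\cE(\hbeta^\lambda_{k,M})\le e\qquad\text{and}\qquad\cE_n^\star\ge Ke\qquad\text{with high probability.}
\]
For the logistic loss, the model is correctly specified.
\end{corollary}

Thus no ridge level on the full data matches these ensembles, even up to a universal constant factor in excess risk.

\section{Discussion}

The monotonicity of tuned ridge regression rests on a property of the loss: smoothing by a Moreau envelope only rescales it. Among regression losses, those with this property are exactly the monotone ones. For the others, a single parameter controls both shrinkage and smoothing, and a combination available at one sample size may be unavailable at a larger one.

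\paragraph{Scope.}
Our statements are asymptotic, and Theorem~\ref{thm:pos} uses the Gaussianity of $z$. The counterexamples need a large spike. In Theorem~\ref{thm:logit} the excess risks are of order $1/s$, so the increase is large in relative terms and small in absolute terms.

\paragraph{Classification.}
We measure risk by the loss used for training. We do not settle monotonicity of the misclassification rate, or of the ordinary hinge loss.

\paragraph{Independent noise.}
If the noise is required to be independent of the features, then $\Gamma\equiv0$ and the cancellation used here is unavailable. We leave open which regression losses are monotone in that smaller class of models.

\appendix
\begin{center}\Large\bf Supplementary material\end{center}

Appendix~\ref{app:A} proves the three theorems. Appendix~\ref{app:B} proves the two propositions, independently of Appendix~\ref{app:A}. Appendix~\ref{app:C} proves the corollary.

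\section{Proofs of results in Section~\ref{sec:mono}}\label{app:A}

\subsection{Proof of Theorem~\ref{thm:pos}}\label{app:pos}

Take $c=1$ and work in the coordinates $\beta=(\theta,w)$, in which $h$ is still a penalty. Define the convex functions
\[
F(\beta)=L(\theta,\|w\|)^{1/2},\qquad T_n(\beta)=\Big(\sum_{i\le n}\dist(u_i^\top\theta+z_i^\top w,I_{y_i})^2\Big)^{1/2}.
\]
Let $\cD(\rho,B)=\{\beta:F(\beta)\le\rho,\ h(\beta)\le B\}$. This set is compact and convex, and it lies in a ball whose radius depends on $\rho$ but not on $p$. When it is nonempty, define
\[
W(\rho,B)=\EE\max_{\beta\in\cD(\rho,B)}\zeta^\top w\ \ge0,\qquad\zeta\sim\cN(0,I_p).
\]
The same function $W$ controls the training error at both sample sizes, which lets us compare them.

Put $m=\sqrt n$ and $m'=\sqrt{n'}$. Fix $\delta>0$. Choose $\varepsilon>0$ so that $\delta$ is a multiple of $\varepsilon$ and
\begin{equation}\label{eq:eps}
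16m'\varepsilon<(m'-m)\delta
\end{equation}
for all large $n$. We work on the event that Lemma~\ref{lem:width} holds at both sample sizes for every nonnegative multiple $\rho$ of $\varepsilon$ up to $F(0)+\delta+\varepsilon$.

Let $\hbeta$ be any penalized minimizer at size $n$. We show that the infimum of $F$ over the penalized minimizers at size $n'$ is at most $F(\hbeta)+2\delta$. Those minimizers tend to $0$ as $\lambda\to\infty$, so we may assume $F(\hbeta)<F(0)$.

Put $B=h(\hbeta)>h(0)$ and $T=T_n(\hbeta)$. Then $\hbeta$ minimizes $T_n$ on $\{h\le B\}$. Also $T>0$, since otherwise the gradient of $T_n^2$ would vanish at $\hbeta$ and $\hbeta$ would minimize $h$. Choose a multiple $\rho$ of $\varepsilon$ with $\rho-\varepsilon<F(\hbeta)\le\rho$.

\paragraph{Step 1: constrained minimizers at size $n'$.}
Lemma~\ref{lem:width}(a) at size $n$ gives $W(\rho,B)\ge m(\rho-4\varepsilon)-T$. Part (b) at size $n'$ then gives a point $\beta^\circ\in\cD(\rho,B)$ with
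\[
T_{n'}(\beta^\circ)\le T':=T+(m'-m)\rho+8m'\varepsilon .
\]
Suppose some minimizer of $T_{n'}$ on $\{h\le B\}$ has $F>\rho+\delta$. The segment joining it to $\beta^\circ$ contains a point with $F=\rho+\delta$, $h\le B$ and $T_{n'}\le T'$. By (a) at size $n'$,
\[
W(\rho+\delta,B)\ge m'(\rho+\delta-4\varepsilon)-T'=m\rho+m'\delta-12m'\varepsilon-T .
\]
By (b) at size $n$, some point of $\{h\le B\}$ has
\[
T_n\le\big(T-(m'-m)\delta+16m'\varepsilon\big)_+<T ,
\]
using \eqref{eq:eps} and $T>0$. This contradicts the minimality of $\hbeta$. Hence every minimizer of $T_{n'}$ on $\{h\le B\}$ has $F\le\rho+\delta\le F(\hbeta)+2\delta$.

\paragraph{Step 2: return to the penalized problem.}
Since $B>h(0)$, Slater's condition holds. So a constrained minimizer $\beta'$ minimizes $T_{n'}^2/n'+\lambda'h$ for some $\lambda'\ge0$. If $\lambda'>0$, we are done.

If $\lambda'=0$, then $\beta'$ minimizes $T_{n'}$ globally. Every penalized minimizer then has $h\le h(\beta')\le B$. The limit points of these minimizers as $\lambda\downarrow0$ minimize $T_{n'}$ on $\{h\le B\}$, so Step 1 and the continuity of $F$ give the claim.

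Both tuned values of $F$ are at most $F(0)$, and $\delta$ is arbitrary. Squaring completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:char}}

Theorem~\ref{thm:pos} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Suppose (1) fails. We construct a spiked model violating (3).

\paragraph{Case 1: $\varphi$ is not of the form \eqref{eq:pq}.}
By Lemma~\ref{lem:rigid}, there is $t\in(0,1)$ such that
\[
\Psi_\gamma-t\Psi_\infty\notin\spn\{1,\varphi'\}\qquad\text{for every }\gamma\in[0,\infty].
\]
For each $\gamma$, this remains true on some bounded interval. Project $\Psi_\gamma-t\Psi_\infty$ onto the orthogonal complement of $\{1,\varphi'\}$ in $L^2$ of that interval, and extend the result by zero. This gives a bounded, compactly supported function $\omega_\gamma$ with
\[
\int\omega_\gamma=\int\omega_\gamma\varphi'=0,\qquad\int\omega_\gamma(\Psi_{\gamma'}-t\Psi_\infty)\ne0\quad\text{for all $\gamma'$ near $\gamma$.}
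\]
Since $[0,\infty]$ is compact, finitely many of these neighborhoods cover it. Collect the corresponding functions into a vector $\omega$ of length $q$, and take the law of $(u,r)$ from Lemma~\ref{lem:law}. Then $\Gamma(\gamma)=\EE[\Psi_\gamma(r)u]$ satisfies
\begin{equation}\label{eq:miss}
\Gamma(\gamma)\ne t\,\Gamma(\infty)\qquad\text{for every }\gamma\in[0,\infty].
\end{equation}
Set $\theta^\star=\Gamma(\infty)$ and $y=u^\top\theta^\star+r$. By Lemma~\ref{lem:law}, $\theta^\star$ is the unique minimizer of $L(\cdot,0)$.

At size $n$ we have $\tau=1$, so \eqref{eq:cancel} holds at $\gamma=\infty$. Choose a finite $\gamma$ with $L(\theta_\gamma,0)-\inf L\le\varepsilon/2$, and let $\lambda=s/\gamma$. Proposition~\ref{prop:eff} and the continuity of $L$ give $\cE(\hbeta_n^\lambda)\le\varepsilon$ with high probability for all large $s$.

At size $n'$ we have $\tau=1/t$. By \eqref{eq:miss}, equation \eqref{eq:cancel} has no solution. Hence $\delta_0=\min_{\gamma\in[0,\infty]}\|\theta_\gamma-\theta^\star\|>0$. For large $s$, Proposition~\ref{prop:eff} shows that with high probability $\|\htheta-\theta^\star\|\ge\delta_0/2$ for every $\lambda$. Therefore
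\[
\cE^\star_{n'}\ge c_0:=\min_{\|\theta-\theta^\star\|\ge\delta_0/2}L(\theta,0)-\inf L>0 .
\]
This proves \eqref{eq:jump}, which violates (3) when $\varepsilon<c_0$.

\paragraph{Case 2: $\varphi$ has the form \eqref{eq:pq} with $\alpha_+\ne\alpha_-$.}
Replacing $(x,y)$ by $(-x,-y)$ if necessary, assume $\alpha_+>\alpha_-$. Put $P(r)=\alpha_+(r-b)_+$ and $Q(r)=\alpha_-(a-r)_+$. Then
\[
\varphi'=P-Q,\qquad\Psi_\gamma=\frac{\gamma P}{1+\gamma\alpha_+}-\frac{\gamma Q}{1+\gamma\alpha_-}.
\]
Choose $K>\max(|a|,|b|)$ so large that $\EE P(r)^2>\EE Q(r)^2$ for $r$ uniform on $[-K,K]$. The functions $1,P,Q$ are linearly independent on this interval. So there is a bounded $\omega$ with $\int\omega=0$ and $\int\omega P=\int\omega Q=-1$.

Apply Lemma~\ref{lem:law} with $q=1$ and $\theta^\star=1$. For a constant $c>0$,
\[
\Gamma(\gamma)=\frac{c(\alpha_+-\alpha_-)\gamma^2}{(1+\gamma\alpha_+)(1+\gamma\alpha_-)},
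\]
which is strictly increasing. Condition (ii) of Proposition~\ref{prop:one} holds with $\kappa=\EE\varphi''(r)>0$. This follows from Taylor's formula and dominated convergence, since $\varphi''$ is bounded and continuous except at $a$ and $b$.

The ratio $\EE\Psi_\gamma(r)^2/\Gamma(\gamma)$ is a positive multiple of
\[
\EE P^2\cdot\frac{1+\gamma\alpha_-}{1+\gamma\alpha_+}+\EE Q^2\cdot\frac{1+\gamma\alpha_+}{1+\gamma\alpha_-}.
\]
Its derivative at $0$ is $(\alpha_+-\alpha_-)(\EE Q^2-\EE P^2)<0$. Take small $\gamma_1>\gamma_2>0$ and put $\tau_j=1/\Gamma(\gamma_j)$, so that $\tau_1<\tau_2$. By Proposition~\ref{prop:one}, for large $s$ the tuned risk at $\tau_2$ exceeds that at $\tau_1$ by a positive constant, with high probability. This violates (3).\qed

\subsection{Proof of Theorem~\ref{thm:logit}}

We verify the conditions of Proposition~\ref{prop:one}. The model is correctly specified and $\Lambda$ is strictly convex, so (i) holds with $\theta^\star=\nu$. Since $\Lambda''$ is bounded and continuous, (ii) holds with $\kappa=\EE\Lambda''(\nu u)$.

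Write $\Psi_\gamma(y,\nu u)=\gamma f_\gamma$. The first-order condition is
\[
f_\gamma=y-\Lambda'(\nu u+\gamma f_\gamma).
\]
All derivatives of $\Lambda$ are bounded, $|f_\gamma|\le1$, and $1+\gamma\Lambda''\ge1$. By implicit differentiation, $f_\gamma$ is smooth in $\gamma\in[0,1]$, with each derivative bounded uniformly in $(u,y)$.

Let $e=y-\Lambda'(\nu u)$, and evaluate the derivatives of $\Lambda$ at $\nu u$. Then
\[
f_\gamma=e-\gamma\Lambda''e+\gamma^2\big((\Lambda'')^2e-\tfrac12\Lambda'''e^2\big)+O(\gamma^3).
\]
Correct specification gives $\EE[e\mid u]=0$ and $\EE[e^2\mid u]=\Lambda''$. Also $\Lambda'''(t)=-\Lambda''(t)\tanh(t/2)$. Therefore
\[
\EE[f_\gamma\mid u]=\tfrac12\gamma^2(\Lambda'')^2\tanh(\nu u/2)+O(\gamma^3).
\]
It follows that
\[
\Gamma(\gamma)=\gamma^3G_1(\gamma),\qquad\EE\Psi_\gamma(y,\nu u)^2=\gamma^2G_2(\gamma),
\]
where $G_1$ and $G_2$ are smooth on $[0,1]$, with $G_1(0)=c_1>0$ and $G_2(0)=\kappa>0$.

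For a sufficiently small $\gamma_0$, the function $\Gamma$ is strictly increasing on $[0,\gamma_0]$, and $G_2(\gamma)/(\gamma G_1(\gamma))$ is strictly decreasing on $(0,\gamma_0]$. Thus (iii) holds. Let $\tau_0=\nu/\Gamma(\gamma_0)$. For $\tau>\tau_0$, let $\gamma\in(0,\gamma_0)$ solve $\Gamma(\gamma)=\nu/\tau$, and define
\[
\mathcal R(\tau)=\frac{\kappa\nu}{2}\cdot\frac{G_2(\gamma)}{\gamma\,G_1(\gamma)} .
\]
This function is strictly increasing in $\tau$, and Proposition~\ref{prop:one} gives the approximation of $s\,\cE_n^\star$. Finally, $\gamma\sim(\nu/(c_1\tau))^{1/3}$ as $\tau\to\infty$, which gives the stated growth.\qed

\subsection{Technical lemmas}

\begin{lemma}[Gordon's inequality]\label{lem:gordon}
Let $Z\in\RR^{n\times p}$, $\xi\in\RR^n$ and $\zeta\in\RR^p$ have independent standard normal entries. Let $\cD\subset\RR^{q+p}$ and $\cV\subset\RR^n$ be nonempty and compact, and let $\chi$ be continuous. For $\beta=(\theta,w)$, put
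\[
X(\beta,v)=v^\top Zw+\chi(\beta,v),\qquad Y(\beta,v)=\|w\|\xi^\top v+\|v\|\zeta^\top w+\chi(\beta,v).
\]
Then, for every $t$,
\[
\PP\big(\min_{\cD}\max_{\cV}X<t\big)\le2\PP\big(\min_{\cD}\max_{\cV}Y\le t\big),\qquad
\PP\big(\max_{\cV}\min_{\cD}X>t\big)\le2\PP\big(\max_{\cV}\min_{\cD}Y\ge t\big).
\]
\end{lemma}

For $q=0$, the first inequality is Gordon's theorem \cite{Gor} in the form of \cite[Theorem 3(i)]{TOH}, which requires no convexity. The second follows by changing signs and exchanging the two sets. For general $q$, apply these to the vectors $(\eta\theta,w)$ and let $\eta\downarrow0$.

\begin{lemma}[Training error and local width]\label{lem:width}
In the setting of Appendix~\ref{app:pos}, fix $\rho\ge0$ and $\varepsilon>0$. With high probability, the following hold simultaneously for all $B$ such that $\cD(\rho,B)\neq\emptyset$.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
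\item Every $\beta\in\cD(\rho,B)$ with $F(\beta)\ge\rho-\varepsilon$ has $T_n(\beta)\ge\sqrt n(\rho-4\varepsilon)-W(\rho,B)$.
\item Some $\beta\in\cD(\rho,B)$ has $T_n(\beta)\le\big(\sqrt n(\rho+4\varepsilon)-W(\rho,B)\big)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix a deterministic $B$, which may depend on $n$. Write $\cD=\cD(\rho,B)$ and $W=W(\rho,B)$. Let $U$ and $Z$ have rows $u_i^\top$ and $z_i^\top$.

Let $S$ be the support function of $\mathcal I=\prod_iI_{y_i}$, and let $\cV=\{v:\|v\|\le1,\ S(v)<\infty\}$. This set is compact and convex, and $S$ is continuous on it. We have
\[
T_n(\beta)=\max_{v\in\cV}\{v^\top Zw+v^\top U\theta-S(v)\}.
\]
We apply Lemma~\ref{lem:gordon} conditionally on $(u_i,y_i)_{i\le n}$, with $\chi=v^\top U\theta-S(v)$.

Put $d_n(\theta,\sigma)=\dist(U\theta+\sigma\xi,\mathcal I)$. By the law of large numbers and convexity, $d_n/\sqrt n$ converges in probability to $\sqrt L$, uniformly on compact sets. The functions $\zeta\mapsto\max_{\cD}(\pm\zeta^\top w)$ have bounded Lipschitz constants. So, with probability tending to one uniformly in $B$,
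\begin{equation}\label{eq:good}
\sup_{\cD}\big|d_n(\theta,\|w\|)-\sqrt nF(\beta)\big|<\varepsilon\sqrt n,\qquad\big|\max_{\cD}(\pm\zeta^\top w)-W\big|<\varepsilon\sqrt n .
\end{equation}

For (a), choose $v\in\cV$ attaining $d_n(\theta,\|w\|)$. On the event \eqref{eq:good}, every $\beta\in\cD$ with $F(\beta)\ge\rho-\varepsilon$ satisfies
\[
\max_{\cV}Y\ge d_n(\theta,\|w\|)-(-\zeta^\top w)_+>\sqrt n(\rho-3\varepsilon)-W .
\]
The first inequality of Lemma~\ref{lem:gordon}, applied to this compact set of $\beta$, gives (a) with $3\varepsilon$ in place of $4\varepsilon$.

For (b), let $\cV_1$ be the set of unit vectors in $\cV$. If $\cV_1$ is empty, then $T_n\equiv0$. Otherwise the minimax theorem and homogeneity in $v$ give
\[
\min_{\cD}T_n=\big(\max_{\cV_1}\min_{\cD}X\big)_+ .
\]
Let $\beta^\circ$ minimize $\zeta^\top w$ on $\cD$. On the event \eqref{eq:good},
\[
\max_{\cV_1}\min_{\cD}Y\le d_n(\theta^\circ,\|w^\circ\|)+\zeta^\top w^\circ<\sqrt n(\rho+3\varepsilon)-W .
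\]
The second inequality of Lemma~\ref{lem:gordon} gives (b) with $3\varepsilon$ in place of $4\varepsilon$.

It remains to make the bounds uniform in $B$. The function $W(\rho,\cdot)$ is defined on a half-line $[B_0,\infty)$, where it is nondecreasing, concave and eventually constant. It is right-continuous at $B_0$ by compactness, and hence continuous.

Consider the levels $j\varepsilon\sqrt n$ for $0\le j\le\lceil\rho/\varepsilon\rceil+4$. For each level, apply the fixed-$B$ form of (a) at the largest $B\le\infty$ for which $W$ is at most that level, if there is one. Apply the fixed-$B$ form of (b) at the smallest $B$ for which $W$ is at least that level, if there is one. The number of events does not depend on $n$.

The sets $\cD(\rho,B)$ increase with $B$, so both bounds extend to every $B$ with an additional error $\varepsilon\sqrt n$. If $W$ exceeds the top level, then (a) is trivial, and (b) at the top level already gives a point with $T_n=0$.
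\end{proof}

In the next lemma, functions that agree almost everywhere are identified.

\begin{lemma}[Rigidity of proximal maps]\label{lem:rigid}
Let $\varphi$ be a regression loss. Suppose that for every $t\in(0,1)$ there is $\gamma\in[0,\infty]$ with $\Psi_\gamma-t\Psi_\infty\in\spn\{1,\varphi'\}$. Then $\varphi$ has the form \eqref{eq:pq}.
\end{lemma}

\begin{proof}
Write $g=\varphi'$ and $[a,b]=\argmin\varphi$. If $\Psi_\infty\in\spn\{1,g\}$, then $g$ is continuous and so vanishes on $[a,b]$. It is then a multiple of $\Psi_\infty$, and we are done.

Otherwise, the values of $\gamma$ in the hypothesis lie in $(0,\infty)$ and are distinct for distinct $t$. So for $\gamma$ in an uncountable set $\mathcal S\subset(0,\infty)$,
\[
\Psi_\gamma=t_\gamma\Psi_\infty+c_\gamma g+c'_\gamma,\qquad t_\gamma\in(0,1).
\]
If some $c_\gamma$ is zero, evaluation at $b$ gives $\Psi_\gamma=t_\gamma\Psi_\infty$. This is the proximal displacement of a multiple of $\dist(\cdot,[a,b])^2$. A proximal map determines its function up to a constant, so we are again done.

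We may therefore assume that every $c_\gamma$ is nonzero. Then $g$ is Lipschitz and vanishes on $[a,b]$, and $c'_\gamma=0$. By removing countably many points, we may also assume that $\mathcal S$ has no isolated points.

Translate so that $b=0$, and restrict all functions to $(0,\infty)$. There $\Psi_\infty(r)=r$. For $\gamma\in\mathcal S$, the function $f_\gamma=\Psi_\gamma/\gamma$ is positive and is a nonzero multiple of $g+\vartheta_\gamma r$ for some $\vartheta_\gamma$. In particular it belongs to $\mathcal W=\spn\{r,g\}$.

The relation $f_\gamma(v+\gamma g(v))=g(v)$ implies
\[
f_{\gamma'}(r)=f_\gamma\big(r-(\gamma'-\gamma)f_{\gamma'}(r)\big).
\]
Hence, as $\gamma'\to\gamma$,
\begin{equation}\label{eq:burgers}
\frac{f_{\gamma'}-f_\gamma}{\gamma'-\gamma}\longrightarrow-f_\gamma f_\gamma'\qquad\text{almost everywhere,}
\end{equation}
where $f_\gamma'$ is the derivative in $r$. Finite-dimensional spaces are closed under almost everywhere convergence. Letting $\gamma'\to\gamma$ within $\mathcal S$ gives $f_\gamma f_\gamma'\in\mathcal W$.

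If all the $\vartheta_\gamma$ are equal, the quotients in \eqref{eq:burgers} are multiples of $f_\gamma$. Then $f_\gamma'$ is constant, and so is $g'$.

Otherwise $(g+\vartheta r)(g'+\vartheta)\in\mathcal W$ for two values of $\vartheta$, so both $rg'$ and $gg'$ lie in $\mathcal W$. With $k(r)=g(r)/r$, this means
\[
g'=p_0+p_1k,\qquad kg'=p_2+p_3k
\]
for some constants $p_j$. By continuity, $p_0k+p_1k^2=p_2+p_3k$ everywhere. Either $k$ is constant, or it takes an interval of values and $p_1=0$. In both cases $g'$ is constant.

Since $g(0)=0$, the function $g$ is linear on $(0,\infty)$. The same argument applies to the left of $a$.
\end{proof}

\begin{lemma}[Construction of the response]\label{lem:law}
Let $\varphi$ be a regression loss. Let $\omega:[-K,K]\to\RR^q$ be bounded and measurable, with $\int\omega=\int\omega\varphi'=0$. There are $c>0$ and a law of $(u,r)$, with $u\sim\cN(0,I_q)$ and $r$ uniform on $[-K,K]$, such that
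\[
\EE[f(r)u]=c\int f\omega\qquad\text{for all bounded measurable } f.
\]
For any $\theta^\star$, if $y=u^\top\theta^\star+r$, then $\theta^\star$ is the unique minimizer of $L(\cdot,0)$.
\end{lemma}

\begin{proof}
Multiply the product of the two marginal densities by $1+\eta\,\omega(r)^\top\mathrm{sign}(u)$, where $\eta>0$ is small enough that this factor is at least $1/2$. The marginals are unchanged, and the identity holds with $c=\eta\sqrt{2/\pi}/(2K)$. In particular $\EE[\varphi'(r)u]=0$, so
\[
L(\theta^\star+\delta,0)-L(\theta^\star,0)=\EE\big[\varphi(r-u^\top\delta)-\varphi(r)+\varphi'(r)u^\top\delta\big].
\]
The integrand is nonnegative. For $\delta\ne0$ and almost every $r$, it is positive on a nonempty open set of $u$, because $\varphi$ is not affine. The joint density is positive, so the expectation is positive.
\end{proof}

\section{Proofs of results in Section~\ref{sec:struct}}\label{app:B}

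\subsection{Proof of Proposition~\ref{prop:eff}}

The map $H_\gamma(\theta)=\theta-\tau\EE[\Psi_\gamma(y,u^\top\theta)u]$ is continuous. Because $\Psi_\gamma$ is nonincreasing in its second argument,
\[
\langle H_\gamma(\theta)-H_\gamma(\theta'),\theta-\theta'\rangle\ge\|\theta-\theta'\|^2 .
\]
So $H_\gamma$ has a unique zero $\theta_\gamma$, and $\|\theta_{\gamma'}-\theta_\gamma\|\le\|H_{\gamma'}(\theta_\gamma)\|$. On $[0,\bar\gamma]$ we have $|\Psi_\gamma(y,t)|\le C(1+|y|+|t|)$. Dominated convergence therefore gives the continuity of $\theta_\gamma$ and $V_\gamma$.

\paragraph{Step 1: eliminating the weak features.}
Let $G=ZZ^\top/p$ and $\tau_n=ns/p$. The standard bounds on the singular values of a Gaussian matrix \cite{DS} show that, for large $s$, with high probability
\[
\|G^{-1}-I\|_{\mathrm{op}}\le\eta:=C\sqrt{\tau/s}\le1/2 .
\]
The vector $\hw$ lies in the row space of $Z$. So $\widehat v=Z\hw$ satisfies $\|\hw\|^2=\widehat v^\top G^{-1}\widehat v/p$. After multiplying the objective by $\gamma=p/(n\lambda)$, we see that $(\htheta,\widehat v)$ minimizes
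\begin{equation}\label{eq:obj}
\frac\gamma n\sum_i\ell(y_i,u_i^\top\theta+v_i)+\frac{v^\top G^{-1}v}{2n}+\frac{\|\theta\|^2}{2\tau_n}.
\end{equation}
Let $(\widetilde\theta,\widetilde v)$ minimize \eqref{eq:obj} with $G$ replaced by $I$. Subtracting the two optimality conditions and using convexity of the first term gives
\[
\frac1n(\widehat v-\widetilde v)^\top(G^{-1}\widehat v-\widetilde v)+\frac{\|\htheta-\widetilde\theta\|^2}{\tau_n}\le0 .
\]
Since $G^{-1}\widehat v-\widetilde v=G^{-1}(\widehat v-\widetilde v)+(G^{-1}-I)\widetilde v$, we obtain, for every $\gamma$,
\begin{equation}\label{eq:pert}
\|\widehat v-\widetilde v\|\le2\eta\|\widetilde v\|,\qquad\|\htheta-\widetilde\theta\|^2\le2\tau_n\eta^2\|\widetilde v\|^2/n .
\end{equation}

\paragraph{Step 2: the problem with $G=I$.}
Minimizing over each $v_i$, and then over $\theta$, gives
\[
\widetilde v_i=\Psi_\gamma(y_i,u_i^\top\widetilde\theta),\qquad\widetilde\theta=\frac{\tau_n}{n}\sum_i\Psi_\gamma(y_i,u_i^\top\widetilde\theta)u_i .
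\]
The empirical analogue of $H_\gamma$ is also strongly monotone. Hence
\[
\|\widetilde\theta-\theta_\gamma\|\le\Big\|\theta_\gamma-\frac{\tau_n}n\sum_i\Psi_\gamma(y_i,u_i^\top\theta_\gamma)u_i\Big\| .
\]
The summands are continuous in $\gamma$ on the compact set $[0,\bar\gamma]$ and have an integrable envelope. By the uniform law of large numbers, the right side tends to zero in probability, uniformly in $\gamma$. The same law and the Lipschitz property of $\Psi_\gamma$ give $\|\widetilde v\|^2/n\to V_\gamma$ uniformly.

Combining these limits with \eqref{eq:pert} and the identity $s\|\hw\|^2=\tau_n\widehat v^\top G^{-1}\widehat v/n$ proves the claim.\qed

\subsection{Proof of Proposition~\ref{prop:one}}

We index the ridge path by $\gamma'=p/(n\lambda)$. Since $H_{\gamma'}$ is increasing and $H_{\gamma'}(\theta^\star)=\tau(\Gamma(\gamma)-\Gamma(\gamma'))$, the difference $\theta_{\gamma'}-\theta^\star$ has the sign of $\Gamma(\gamma')-\Gamma(\gamma)$. In particular $\theta_\gamma=\theta^\star$. Put $v^\star=\tau V_\gamma$, so that the constant in \eqref{eq:one} is $\kappa v^\star/2$.

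Fix $\delta\in(0,1)$. Choose $0<\gamma_-<\gamma<\gamma_+<\gamma_0$ such that, on $[\gamma_-,\gamma_+]$,
\[
|\theta_{\gamma'}^2-(\theta^\star)^2|\le\delta,\qquad|\tau V_{\gamma'}-v^\star|\le\delta .
\]
There is $\delta_1>0$ with $\theta_{\gamma'}\le\theta^\star-2\delta_1$ on $[0,\gamma_-]$ and $\theta_{\gamma_+}\ge\theta^\star+2\delta_1$. We work on the event of Proposition~\ref{prop:eff} with $\bar\gamma=\gamma_+$. Below, $o(1)$ denotes deterministic bounds that tend to zero as $s\to\infty$.

\paragraph{Upper bound.}
For large $s$, we have $\htheta\le\theta^\star-\delta_1$ on $(0,\gamma_-]$ and $\htheta>\theta^\star$ at $\gamma_+$. The ridge path is continuous, so $\htheta=\theta^\star$ at some point of $(\gamma_-,\gamma_+)$. At that point $s\|\hw\|^2\le v^\star+\delta+o(1)$. By (ii),
\[
s\,\cE_n^\star\le\frac\kappa2(v^\star+\delta)+o(1).
\]

\paragraph{Lower bound.}
It suffices to consider points of the path with $s\,\cE\le\kappa(v^\star+1)$. By (i) and (ii), $(\theta^\star,0)$ is the unique minimizer of the convex function $L$. Such points therefore have $|\htheta-\theta^\star|+\|\hw\|=o(1)$, and hence $\gamma'>\gamma_-$.

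The norm of a ridge estimator is nonincreasing in $\lambda$. So $s\|\hbeta\|^2=\htheta^2+s\|\hw\|^2$ is nondecreasing in $\gamma'$ along the whole path, including beyond $\gamma_+$. Comparing with its value at $\gamma_-$ gives
\[
s\|\hw\|^2\ge\theta_{\gamma_-}^2+\tau V_{\gamma_-}-(\theta^\star)^2-o(1)\ge v^\star-2\delta-o(1).
\]
Finally $\cE\ge L(\htheta,\|\hw\|)-L(\htheta,0)$, so (ii) gives $s\,\cE\ge\frac\kappa2(v^\star-2\delta)-o(1)$. Since $\delta$ is arbitrary, the two bounds prove \eqref{eq:one}.\qed

\section{Proof of results in Section~\ref{sec:impl}}\label{app:C}

\subsection{Proof of Corollary~\ref{cor}}

Each subsample has the law of an i.i.d.\ sample of size $k$. The excess risk is convex, so $\cE(\hbeta^\lambda_{k,M})$ is at most the largest excess risk among the $M$ fits. For fixed $M$, it therefore suffices to treat $M=1$.

For a regression loss, apply \eqref{eq:jump} with $\varepsilon=e=c_0/K$, $\psi=s$ and $\phi=ts$.

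For the logistic loss, fix $\tau_1>\tau_0$, and let $\gamma_1\in(0,\gamma_0)$ solve $\Gamma(\gamma_1)=\nu/\tau_1$. Put $\psi=s/\tau_1$ and $\lambda=\psi/\gamma_1$. Since $\Lambda''\le1/4$, Proposition~\ref{prop:eff} shows that, for large $s$, with high probability
\[
\cE(\hbeta_k^\lambda)\le\tfrac18\big((\htheta-\nu)^2+\|\hw\|^2\big)\le C_1/s ,
\]
where $C_1$ does not depend on $s$. Choose $\tau_2>\tau_1$ with $\mathcal R(\tau_2)>2KC_1$, and put $\phi=s/\tau_2$. For sufficiently large $s$, Theorem~\ref{thm:logit} gives $\cE_n^\star\ge KC_1/s$ with high probability. The claim follows with $e=C_1/s$.\qed

\end{document}
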